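\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}

\title{\large\bf A CLASSIFICATION OF VECTOR BUNDLES\\ FOR HEEGAARD QUANTUM HOPF FIBRATIONS}
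\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The finitely generated projective modules over the quotient of any twisted Heegaard quantum sphere $S^{2N+1}_\theta$ by any free gauge action are classified up to isomorphism, in terms of $K$-theory and modules over tori. The positive cone of $K_0$ is determined, and the associated line bundles are shown to be pairwise stably non-isomorphic for all $\theta$. A $K_0$-class of rank $r\geq1$ is proven to contain exactly one module if $2r\kappa\geq d$, and infinitely many otherwise. Here $d$ and $\kappa$ are the dimension and the degree of the boundary torus. In particular, the tautological line bundle over the untwisted multipullback quantum $\C P^N$ is determined by its $K_0$-class if and only if $N\leq2$.
\end{abstract}

\section*{Introduction}

A principal bundle is often shown to be non-trivial by computing the $K$-class of an associated vector bundle. A finer problem is to list all vector bundles over the base and to decide how much of the list $K$-theory can see. Over a $d$-dimensional complex, $K$-theory determines the bundles of rank at least $d/2$. Below this rank one enters unstable homotopy theory.

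In \cite{hms}, Hajac, Matthes and Szyma\'nski proved that the Hopf fibration of the Calow--Matthes quantum 3-sphere \cite{cm} is a relatively projective non-cleft Hopf--Galois extension. To this end they showed that one associated line bundle is not stably free. The other line bundles were treated in \cite{hms2}, twisted 3-spheres in \cite{bhms}, and their lens spaces in \cite{hrz}. Hajac, Nest, Pask, Sims and Zieli\'nski \cite{hnpsz} constructed twisted spheres $S^{2N+1}_\theta$ and projective spaces in all dimensions and computed their $K$-groups. For $\theta=0$, they proved that the line bundles are pairwise stably non-isomorphic. Natural generators of $K_0$ for $\theta=0$ are given in \cite{dhmz}.

The classification up to isomorphism was taken up by Sheu, again for $\theta=0$. He completed it for the projective line \cite{s1}. In higher dimensions \cite{s2}, he classified a family of standard modules, found a large part of the positive cone for the projective spaces, and proved that modules of rank higher than $\lfloor N/2\rfloor+3$ over the sphere are free. He asked whether cancellation holds in low ranks, and whether twisting brings new phenomena. Here we answer both questions by classifying the modules of all ranks, for all $N$ and $\theta$. We allow every free gauge action. This covers spheres, lens spaces, projective spaces, and the circle actions with mixed signs to which the fibration of \cite{hms} belongs.

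In what follows, modules are right, finitely generated and projective, unless they are called Hilbert modules. An element \emph{over} an algebra is a finite matrix with entries in it, and we identify modules over a $C^*$-algebra with projections over it. Ideals of $C^*$-algebras are closed and two-sided. We write $\cK$ for the compact operators and $\D$ for the closed unit disc, and we let $0\in\N$.

After recalling the necessary background, we attach to every module a simplicial complex, its support (Section~2). Then we compute the $K$-theory of the base and of the ideals given by supports (Section~3). The classification is Theorem~\ref{class}: a module is determined by its support, a class in the $K_0$-group of the support, a module over a torus for each facet, and a relative index, and we say exactly which data occur. For generic $\theta$ the first two invariants suffice (Corollary~\ref{generic}). Next, we determine the positive cone (Theorem~\ref{cone}). We finish with Theorem~\ref{main}, which extends the Hopf--Galois theorem of \cite{hms} to the whole family and gives the exact range of cancellation in positive rank. For instance, all modules of rank $r\geq1$ over the untwisted sphere are free if and only if $r\geq\lfloor N/2\rfloor+1$, whereas a single irrational entry of $\theta$ makes them free for every $r\geq1$.

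The projections $e_S$ used below, and the filtration by stabilised tori, appear for $\theta=0$ in \cite{s2}. For the untwisted sphere itself, the sufficiency of $r\geq\lfloor N/2\rfloor+1$ can also be drawn from the estimates of Nagy and Nistor recalled in \cite[Proposition~2]{s2}. Comparing projections by an index is a standard idea, and the role of $K_1$-surjectivity in cancellation is studied in \cite{bp}. Our mechanism for the failure of cancellation is familiar from the Toeplitz algebra of a ball (see \cite{nica}). We do not classify vector bundles over ordinary tori: they enter the answer for rational $\theta$, and Theorem~\ref{main}(iii) shows that such homotopy data cannot be avoided. Also, the classification concerns the $C^*$-algebras rather than the polynomial algebras.

\section{Preliminaries}

\subsection{Quantum spheres and free gauge actions}

Fix $N\geq1$, put $V=\{0,\dots,N\}$, and let $\theta$ be a real antisymmetric $V\times V$ matrix. Let $\cT_\theta$ be the universal $C^*$-algebra generated by isometries $s_j$, $j\in V$, such that
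\begin{equation}\label{rel}
s_is_j=e^{2\pi\mathrm i\theta_{ij}}s_js_i,\qquad s_i^*s_j=e^{-2\pi\mathrm i\theta_{ij}}s_js_i^*\qquad(i\neq j).
\end{equation}
Put $p_j=1-s_js_j^*$ and $e_S=\prod_{j\notin S}p_j$ for $S\subseteq V$.

\begin{definition}[\cite{hnpsz}]
The algebra $A=C(S^{2N+1}_\theta)$ is the quotient of $\cT_\theta$ by the relation $e_\emptyset=0$.
\end{definition}

For $\mu\in\N^V$ write $s^\mu=s_0^{\mu_0}\cdots s_N^{\mu_N}$ and $s^{*\mu}=(s^\mu)^*$. The monomials $s^\mu s^{*\nu}$ span a dense subspace. The projection $p_j$ commutes with $s_i$ for $i\neq j$, and $p_js_j=0$. Therefore
\begin{equation}\label{mon}
e_S\,s^\mu s^{*\nu}e_T=
\begin{cases}
s^\mu e_{S\cap T}s^{*\nu}&\text{if }\operatorname{supp}\mu\subseteq S\text{ and }\operatorname{supp}\nu\subseteq T,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $\varepsilon_j$ be the standard basis of $\Z^V$. The formula
\[
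\pi_S(s_j)\delta_\mu=\exp\Big(2\pi\mathrm i\sum_{i<j}\theta_{ji}\mu_i\Big)\delta_{\mu+\varepsilon_j}
\]
defines a representation of $\cT_\theta$ on $\ell^2(\Z^S\times\N^{V\setminus S})$. We have $\pi_S(e_T)\neq0$ if and only if $S\subseteq T$. In particular, $\pi_S$ descends to $A$ for $S\neq\emptyset$.

The torus $\T^V$ acts on $A$ by rescaling the generators. This is the gauge action. We fix a closed subgroup $G\subseteq\T^V$ on which every coordinate character $\chi_j$ is injective, so that each $\chi_j$ generates $\widehat G$. These are exactly the closed subgroups acting freely on the classical sphere. Thus $G$ is either finite cyclic, or a circle with $\widehat G=\langle t\rangle$ and $\chi_j=t^{\pm1}$. We call $G$ the \emph{diagonal circle} if it is a circle and all $\chi_j$ equal $t$.

An element $a$ has \emph{degree} $\chi\in\widehat G$ if $g\cdot a=\chi(g)a$ for all $g\in G$. The base algebra and the associated line bundles are
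\[
B=A^G,\qquad L_\chi=\{a\in A\mid a\text{ has degree }\chi^{-1}\}.
\]
For trivial $G$ we get the sphere, and for the diagonal circle the projective space of \cite{hnpsz}. The fibration of \cite{hms} is the case $N=1$, $\theta=0$, $(\chi_0,\chi_1)=(t,t^{-1})$.

\subsection{Hilbert modules and the index}\label{hil}

Let $J$ be a separable $C^*$-algebra and $H_J=\ell^2(J)$. We use the following results.
\begin{itemize}
\item[(A)] If $X$ is a countably generated Hilbert $J$-module, then $X\oplus H_J\cong H_J$. If $X$ is also full, then $\ell^2(X)\cong H_J$ \cite[Chapters~6 and~7]{lance}. Hence $X\cong H_J$ when $X$ is full and $\cK(X)$ is stable.
\item[(B)] A $\sigma$-unital $C^*$-algebra $D$ of finite nuclear dimension is stable if and only if it has no non-zero unital quotient and no non-zero bounded trace \cite{robert}. In particular, $D$ is stable if some $M_m(D)$ is.
\item[(C)] Finite nuclear dimension passes to quotients, extensions and hereditary subalgebras, and is invariant under stabilisation \cite{wz}. Group $C^*$-algebras of finitely generated nilpotent groups have it \cite{em}. Hence so do noncommutative tori, which are quotients of such algebras.
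\item[(D)] Suppose that $J$ is stably isomorphic to a unital algebra. Then the Fredholm index identifies the group of components of the unitary group of $\mathcal L(H_J)/\cK(H_J)$ with $K_0(J)$ \cite{mingo}. So an operator of index zero that is unitary modulo compacts is a compact perturbation of a unitary.
\end{itemize}

Now let $J$ be an ideal of $I$, with quotient map $\sigma$. For a projection $P\in M_k(I)$ we abbreviate the Hilbert module $PJ^k$ to $PJ$. Its algebra of compact operators is $PM_k(J)P$. An isomorphism $v:\sigma(P)\to\sigma(P')$ means a partial isometry over $I/J$ with these initial and final projections. A lift $a=P'aP$ of $v$ acts as a Fredholm operator $PJ\to P'J$. Its index $\ind v\in K_0(J)$ is the usual relative $K$-class of $(P,P',v)$. It is additive under composition, and its image in $K_0(I)$ is $[P]-[P']$. For $P=P'$ it equals $\partial[v]$, where $\partial:K_1(I/J)\to K_0(J)$ is the connecting map.

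\subsection{Modules over noncommutative tori}

Let $\Lambda\subseteq\Z^V$ be a subgroup of rank $d$. Let $Q$ be the noncommutative torus spanned by unitaries $u^\mu$, $\mu\in\Lambda$, with $u^\mu u^\nu=e^{2\pi\mathrm i\mu^T\theta\nu}u^\nu u^\mu$, and let $\tau$ be its canonical tracial state. Define the \emph{degree} $\kappa\in\{1,2,\dots,\infty\}$ of $Q$ by
\[
\kappa^2=[\Lambda:\Lambda_0],\qquad \Lambda_0=\{\mu\in\Lambda\mid\mu^T\theta\Lambda\subseteq\Z\}.
\]
Thus $\kappa=\infty$ exactly when the restriction of $\theta$ to $\Lambda$ is not rational, and $\kappa=1$ exactly when $Q$ is commutative. For a $Q$-module $E$, let $H(E)\subseteq K_1(Q)$ be the subgroup formed by the classes of automorphisms of $E$.

\begin{lemma}\label{tori}
Let $x\in K_0(Q)$ satisfy $r:=\tau(x)>0$.
\begin{itemize}
\item[(i)] If $2r\kappa\geq d-1$, then $x$ is the class of a module.
\item[(ii)] If $2r\kappa\geq d$, then this module $E$ is unique up to isomorphism, and $H(E)=K_1(Q)$.
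\item[(iii)] If $2r\kappa<d$ and $[E]=x$, then $K_1(Q)/H(E)$ is infinite.
\end{itemize}
\end{lemma}

\begin{proof}
For $\kappa=\infty$, existence and uniqueness are Rieffel's theorems that classes of positive trace come from modules and that cancellation holds \cite[Theorems~6.1 and~7.1]{r88}. For $\kappa<\infty$, the algebra $Q$ consists of the sections of a bundle of $\kappa\times\kappa$ matrices over $X=\widehat{\Lambda_0}\cong\T^d$. Its Dixmier--Douady class is torsion, hence zero. So $Q$ is Morita equivalent to $C(X)$, and trace $r$ corresponds to rank $\rho=r\kappa$. Existence and uniqueness are now the stability theorems for vector bundles \cite[Chapter~9, Theorems~1.2 and~1.5]{hus}.

Write $K_0(C(\T)\otimes Q)=K_0(Q)\oplus\beta K_1(Q)$. Clutching $E$ by an automorphism $g$ gives a module of class $[E]+\beta[g]$. Every module over $C(\T)\otimes Q$ whose fibre at $1$ is $E$ arises in this way. The algebra $C(\T)\otimes Q$ is a torus of dimension $d+1$ and degree $\kappa$. If $2r\kappa\geq d$ and $y\in K_1(Q)$, then by (i) the class $x+\beta y$ comes from a module. By uniqueness, its fibre at $1$ is $E$. Hence $y\in H(E)$, which completes (ii).

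In (iii) we have $\kappa<\infty$ and $d\geq2\rho+1$. Let $z$ generate $H^1(\T,\Z)$. The total Chern class of $\beta y$ has the form $1+z\,a(y)$ with $a(y)\in H^{\rm odd}(X,\Z)$. Since $z^2=0$, the map $a$ is additive. Let $\varphi(y)$ be the component of $c(E)a(y)$ of degree $2\rho+1$. Then
\[
c_{\rho+1}([E]+\beta y)=z\,\varphi(y).
\]
For $y\in H(E)$ the left-hand side is a Chern class of a bundle of rank $\rho$, so $\varphi(y)=0$. On the other hand, pull back a generator of $K^1(S^{2\rho+1})$ along a coordinate projection $X\to\T^{2\rho+1}$ followed by a map of degree one. For the resulting $y$, the class $\varphi(y)=a(y)$ is non-zero. Thus $\varphi$ is a non-zero homomorphism from $K_1(Q)/H(E)$ to a torsion-free group.
\end{proof}

For $\emptyset\neq S\subseteq V$ we use this notation for the lattice
\[
\Lambda_S=\Big\{\mu\in\Z^S\;\Big|\;\prod_{j\in S}\chi_j^{\mu_j}=1\Big\},
\]
and write $Q_S$, $\tau_S$, $\kappa_S$ and $d_S=|S|-\dim G$. For $S=V$ we drop the subscript and call $Q$ the \emph{boundary torus}.

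\section{Ideals of $B$ and supports of modules}

We start with a partition of unity expressing the freeness of the action.

\begin{lemma}\label{part}
Let $\emptyset\neq S\subseteq V$ and $\chi\in\widehat G$. There are $x_j\in e_SAe_S$, $j\in S$, which are polynomials in the generators and their adjoints, have degree $\chi$, and satisfy $\sum_jx_j^*x_j=e_S$.
\end{lemma}

\begin{proof}
Choose integers $a_j$ with $\chi_j^{a_j}=\chi$, take $m\geq\max|a_j|$, and put $R_j=s_j^ms_j^{*m}$. The projection $e_S\prod_{j\in S}(1-R_j)$ is a sum of terms $s^\mu e_\emptyset s^{*\mu}$, so it vanishes. Hence the projections
\[
f_j=e_SR_j\prod_{i\in S,\ i<j}(1-R_i)
\]
add up to $e_S$. Put $x_j=s_j^{a_j}f_j$ if $a_j\geq0$, and $x_j=s_j^{*|a_j|}f_j$ otherwise. Then $x_j^*x_j=f_j$.
\end{proof}

For $S=V$ the lemma says that the action is saturated. So $B$ is Morita equivalent to $A\rtimes G$, and $K^G_*(\cI)\cong K_*(\cI^G)$ for every invariant ideal or quotient $\cI$ of $A$.

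A \emph{complex} is a family $\Delta$ of non-empty subsets of $V$ that is closed under passing to non-empty subsets. Its maximal members are its \emph{facets}, and $\Delta^-$ denotes $\Delta$ with all facets removed. Let $\cI_\Delta$ be the ideal of $A$ generated by the $e_S$ with $S\in\Delta$, and put $I_\Delta=\cI_\Delta^G$.

\begin{proposition}\label{ideals}
\begin{itemize}
\item[(i)] The map $\Delta\mapsto I_\Delta$ is a bijection onto the gauge-invariant ideals of $B$. The ideal $I_\Delta$ is generated in $B$ by the $e_S$ with $S\in\Delta$.
\item[(ii)] The algebra $I_\Delta/I_{\Delta^-}$ is a direct sum over the facets $S$ of $\Delta$. In the summand labelled by $S$, the projection $e_S$ is full and its corner is $Q_S$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $I$ be a gauge-invariant ideal of $B$. The gauge-homogeneous elements $a\in I$ span a dense subspace, and each $a^*a$ lies in $\cD=A^{\T^V}$. So $I$ is generated by $I\cap\cD$. The algebra $\cD$ is the closure of an increasing union of finite-dimensional commutative algebras. The $m$-th of them is spanned by the orthogonal projections $s^\mu e_Ss^{*\mu}$ with $S\neq\emptyset$, $\mu_j=m$ for $j\in S$, and $\mu_j<m$ for $j\notin S$. Hence $I$ is generated by projections of this form.

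Apply Lemma~\ref{part} twice, to get $x_j$ of the same degree as $s^\mu$ and $y_j$ of the inverse degree. Then $s^\mu x_j^*$ and $s^\mu y_j$ lie in $B$, and
\[
s^\mu e_Ss^{*\mu}=\sum_j(s^\mu x_j^*)e_S(s^\mu x_j^*)^*,\qquad
e_S=\sum_j(s^\mu y_j)^*(s^\mu e_Ss^{*\mu})(s^\mu y_j).
\]
Thus $I$ is generated by the projections $e_S$ that it contains, and these $S$ form a complex. The representation $\pi_S$ shows that $e_S\in\cI_\Delta$ only if $S\in\Delta$. This proves (i).

For distinct facets $S$ and $T$, formula \eqref{mon} gives $e_SAe_T\subseteq\cI_{\Delta^-}$, so we have a direct sum. By \eqref{mon} again, $e_SAe_S$ is generated by the isometries $e_Ss_j$, $j\in S$. Since $e_Sp_j=e_{S\setminus\{j\}}$, they become unitary modulo $\cI_{\Delta^-}$. Hence the corner of $A/\cI_{\Delta^-}$ cut by $e_S$ is a non-zero equivariant quotient of the noncommutative torus of $\Z^S$. That torus has no non-trivial gauge-invariant ideals, so the corner coincides with it. Its $G$-fixed part is $Q_S$.
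\end{proof}

A projection $P$ over $B$ is homotopic to all its gauge transforms, so it generates a gauge-invariant ideal $I_\Delta$. We call $\Delta$ the \emph{support} of $P$.

Write $\sigma:I_\Delta\to I_\Delta/I_{\Delta^-}$ for the quotient map. By Morita equivalence, we view $\sigma(P)$ as a family $(E_S)$ of $Q_S$-modules indexed by the facets. We call this family the \emph{symbol} of $P$. A projection over $I_\Delta$ has support $\Delta$ if and only if all its $E_S$ are non-zero. Indeed, $I_{\Delta\setminus\{S\}}$ maps to zero in the summand labelled by $S$.

For the complex of all non-empty subsets of $V$ we get a map $\sigma_V:B\to Q$. The \emph{rank} of a module $P$ is $\tau(\sigma_V(P))$. It is positive exactly when $P$ is full.

\section{$K$-theory of $B$ and of its ideals}

Let $\alpha$ be an automorphism of a separable $C^*$-algebra $D$. The Toeplitz algebra $\cT(D,\alpha)$ is universal for $D$ and an isometric multiplier $s$ with $sa=\alpha(a)s$ for all $a\in D$. We use the theorem that $D\to\cT(D,\alpha)$ induces an isomorphism in $K$-theory (\cite{pv}, \cite[Theorem~4.4]{pim}).

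Put $\epsilon=\prod_{j\in V}(1-\chi_j)\in\Z[\widehat G]$, and let $\rk:\Z[\widehat G]\to\Z$ be the augmentation.

\begin{theorem}\label{kth}
\begin{itemize}
\item[(i)] We have $K_0(B)\cong\Z[\widehat G]/(\epsilon)$, with $[L_\chi]=\chi$ and $[e_S]=\prod_{j\notin S}(1-\chi_j)$.
\item[(ii)] The modules $L_\chi$ are pairwise stably non-isomorphic, and $L_\chi$ is stably free only for $\chi=1$.
\item[(iii)] The map $\sigma_V$ sends $x\in K_0(B)$ to $\rk(x)[1]$, and it annihilates $K_1(B)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cT^{(k)}$ be the universal algebra for $s_0,\dots,s_k$ subject to \eqref{rel}, and let $\cT^{(-1)}=\C$. Universal properties give
\[
\cT^{(k)}\rtimes G=\cT(\cT^{(k-1)}\rtimes G,\alpha).
\]
Here $\alpha$ multiplies $s_j$ by $e^{2\pi\mathrm i\theta_{kj}}$, and multiplies the unitary implementing $g\in G$ by $\chi_k(g)^{-1}$. Hence $K_0^G(\cT_\theta)=\Z[\widehat G]\cdot[1]$ is free of rank one, and $K_1^G(\cT_\theta)=0$.

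For an invariant projection $e$, multiplication by $s_j$ shows that $[s_jes_j^*]=\chi_j[e]$. Therefore
\begin{equation}\label{euler}
[e_{S\setminus\{j\}}]=(1-\chi_j)[e_S]\qquad(j\in S)
\end{equation}
in $K_0^G$ of any invariant ideal containing $e_S$.

The kernel of $\cT_\theta\to A$ is spanned by the matrix units $s^\mu e_\emptyset s^{*\nu}$. So its $K^G_0$ is freely generated over $\Z[\widehat G]$ by $[e_\emptyset]$, and its $K_1^G$ vanishes. By \eqref{euler}, the six-term sequence reads
\[
0\longrightarrow K_1^G(A)\overset{\partial}{\longrightarrow}\Z[\widehat G]\overset{\epsilon}{\longrightarrow}\Z[\widehat G]\longrightarrow K_0^G(A)\longrightarrow0.
\]
The isomorphism $K_0^G(A)\cong K_0(B)$ takes fixed points of equivariant modules, so it sends $\chi[1]$ to $[L_\chi]$. This proves (i).

Let $\mathfrak a=\ker\rk$. Since $N\geq1$, we have $\epsilon\in\mathfrak a^2$. The map $\chi\mapsto\chi-1$ is an isomorphism $\widehat G\to\mathfrak a/\mathfrak a^2$. Hence distinct characters have distinct classes. A stably free module of rank one has class $1$, and (ii) follows.

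Let $\mathcal J$ be the ideal of $\cT_\theta$ generated by all $p_j$, so that $Q=(\cT_\theta/\mathcal J)^G$. The $s_j$ are unitary modulo $\mathcal J$, whence $\chi_j[1]=[1]$ in the quotient. This gives the claim on $K_0$.

Finally, take $\xi\in K_1^G(A)$ and write $\partial\xi=y[e_\emptyset]$, so that $\epsilon y=0$. As a function on $G$, the element $\epsilon$ vanishes only at the identity. Therefore $(1-\chi_0)y=0$. By naturality and \eqref{euler}, the connecting map $K_1^G(\cT_\theta/\mathcal J)\to K_0^G(\mathcal J)$ sends the image of $\xi$ to
\[
y[e_\emptyset]=y(1-\chi_0)[e_{\{0\}}]=0.
\]
Here $e_{\{0\}}\in\mathcal J$ because $N\geq1$. This connecting map is injective since $K_1^G(\cT_\theta)=0$. So the image of $\xi$ vanishes.
\end{proof}

The $K$-groups of the ideals are classical too. Consider the open subset
\[
U_\Delta=\big\{z\in\D^V\;\big|\;\{j:|z_j|=1\}\in\Delta\big\}
\]
of the sphere $\partial(\D^V)$.

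\begin{proposition}\label{classical}
We have $K_*(I_\Delta)\cong K^*(U_\Delta/G)$, the $K$-theory with compact supports.
\end{proposition}

\begin{proof}
First we remove $\theta$. In the Rieffel deformation of $C(S^{2N+1}_0)$ along the gauge action, the generators satisfy the relations of $A$. The resulting equivariant surjection from $A$ is injective on $\cD$, as one sees on the projections $s^\mu e_Ss^{*\mu}$. Hence it is an isomorphism. It identifies $I_\Delta$ with the deformation of the corresponding untwisted ideal. Deformation preserves $K$-groups \cite{r93}, so we may assume $\theta=0$.

Let $D$ be a nuclear $\T$-algebra with an equivariant surjection onto $C(\T)$, and let $D_0$ be its kernel. Define $\cI_\Delta(D)$ as the image of $\sum_{S\in\Delta}D^{\otimes S}\otimes D_0^{\otimes(V\setminus S)}$ in $D^{\otimes V}/D_0^{\otimes V}$. For a facet $S$,
\begin{equation}\label{strat}
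\cI_\Delta(D)/\cI_{\Delta\setminus\{S\}}(D)\cong C(\T)^{\otimes S}\otimes D_0^{\otimes(V\setminus S)}.
\end{equation}
The Toeplitz algebra $\cT$ gives $\cI_\Delta$, and $C(\D)$ gives $C_0(U_\Delta)$. We compare both with
\[
M=\{(a,f)\in\cT\oplus C([0,1]\times\T)\mid f(0,\cdot)\text{ is the symbol of }a\},
\]
which maps onto $C(\T)$ by $f(1,\cdot)$. There are equivariant maps $\cT\to M\leftarrow C(\D)$ compatible with the surjections. The first extends the symbol constantly along $[0,1]$. The second is $h\mapsto(h(0)1,\ (\lambda,z)\mapsto h(\lambda z))$.

On kernels, $\cK\to M_0$ is the inclusion of an ideal with the contractible quotient $C_0([0,1)\times\T)$. The map from $C_0$ of the open disc to $M_0$ is the identity on the ideal $C_0((0,1)\times\T)$, and induces the unit map $\C\to\cT$ on the quotients. By the theorem on $\cT(D,\alpha)$, the unit map induces an isomorphism in $K^G_*$ after tensoring with any separable $G$-algebra. Hence so do both maps of kernels.

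Changing one tensor factor at a time, we get isomorphisms in $K^G_*$ on \eqref{strat}. Induction on $|\Delta|$ and the five lemma now give $K_*^G(\cI_\Delta)\cong K^*_G(U_\Delta)$. The latter is $K^*(U_\Delta/G)$ because $G$ acts freely.
\end{proof}

\section{Classification of modules over $B$}

Fix a non-empty complex $\Delta$ and put $I=I_\Delta$, $J=I_{\Delta^-}$. The key fact is that a projection with support $\Delta$ is infinitely large along $J$.

\begin{lemma}\label{absorb}
If $P$ has support $\Delta$, then $PJ\cong H_J$.
\end{lemma}

\begin{proof}
For a facet $S$, put $w_S=\prod_{j\in S}s_j$ and $g_{S,k}=e_S(1-w_S^kw_S^{*k})$. These form an increasing sequence of projections in $J$. Let $T\in\Delta^-$ and choose $j\in S\setminus T$. By \eqref{mon}, $w_S^{*k}$ annihilates $e_Ss^\mu s^{*\nu}e_T$ as soon as $k>\mu_j$. Consequently,
\begin{equation}\label{unit}
g_{S,k}\,e_Ss^\mu s^{*\nu}e_T=e_Ss^\mu s^{*\nu}e_T\quad\text{for large }k,
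\end{equation}
and $g_{S,k}\xi\to\xi$ for all $\xi\in e_SJ$.

Put $e=\bigoplus_Se_S$ and $g_k=\bigoplus_Sg_{S,k}$, with $S$ running over the facets. Every $T\in\Delta^-$ lies in some $S\setminus\{j\}$, and then $e_T\leq e_Sp_j\leq g_{S,1}$. Hence $g_1$ is full in $J$.

Given $k$, take the $x_j$ of Lemma~\ref{part} with degree inverse to that of $w_S^k$. The column
\[
v_{S,k}=\big(w_S^k\,x_j\,g_{S,1}\big)_{j\in S}
\]
has entries in $(e_S-g_{S,k})J$, and $v_{S,k}^*v_{S,k}=g_{S,1}$. Since
\[
g_{S,1}=\sum_{i\in S}e_{S\setminus\{i\}}\prod_{i'\in S,\ i'<i}(1-p_{i'})
\]
and the $x_j$ are polynomials, \eqref{unit} shows that $g_{S,l}$ fixes these entries for large $l$. Padding the columns with zeros and summing over $S$, we obtain partial isometries $v_k$ over $J$ such that
\[
v_k^*v_k=g_1,\qquad v_kv_k^*\leq(g_{l(k)}-g_k)^{\oplus(N+1)}\quad\text{for some }l(k)>k.
\]

Put $k_1=1$ and $k_{i+1}=l(k_i)$. The $v_{k_i}$ have orthogonal ranges, so $(\xi_i)\mapsto\sum_iv_{k_i}\xi_i$ is an isometry from $\ell^2(g_1J)$ to $(eJ)^{N+1}$. It has the adjoint $\eta\mapsto(v_{k_i}^*\eta)_i$, which is well defined because $g_k\xi\to\xi$ for $\xi\in eJ$. By (A), $\ell^2(g_1J)\cong H_J$.

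Next, $e$ lies over the ideal generated by $P$, so it is equivalent to a subprojection of a multiple of $P$. Thus $H_J$ is an orthogonal summand of some $(PJ)^m$, and $(PJ)^m\cong H_J$ by (A). In particular, $PJ$ is full and $M_m(\cK(PJ))$ is stable.

By Proposition~\ref{ideals}, $J$ is a finite iterated extension of algebras stably isomorphic to noncommutative tori. By (C), $\cK(PJ)$ has finite nuclear dimension. It is therefore stable by (B), and (A) ends the proof.
\end{proof}

As $e$ is full in $I$ and $g_1$ is full in $J$, both ideals are stably isomorphic to unital algebras. In particular, their $K_0$-groups are generated by projections over them, and $J\otimes\cK$ has an approximate unit of projections.

\begin{lemma}\label{lift}
Let $P$ have support $\Delta$.
\begin{itemize}
\item[(i)] If $P'$ has support $\Delta$, then an isomorphism $v:\sigma(P)\to\sigma(P')$ lifts to an isomorphism $P\to P'$ if and only if $\ind v=0$.
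\item[(ii)] For every $y\in K_0(J)$ there are a projection $P'$ with support $\Delta$ and an isomorphism $v:\sigma(P)\to\sigma(P')$ with $\ind v=y$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), necessity is clear. Conversely, let $a=P'aP$ lift $v$. By Lemma~\ref{absorb} and (D), there is $b=P'bP$ over $J$ such that $u=a+b$ acts as a unitary $PJ\to P'J$. The element $u^*u-P$ lies over $J$ in the corner of $P$, and it acts as zero on $PJ$. So it is zero. In the same way $uu^*=P'$.

For (ii), write $y=[f]-[f']$ with projections $f,f'$ over $J$. By (A), $fJ$ is an orthogonal summand of $H_J\cong PJ$. So $f$ is equivalent to a projection $f_1\leq P$ over $J$. Put $P'=(P-f_1)\oplus f'$. The obvious identification of the symbols lifts to an operator with kernel $f_1J$ and cokernel $f'J$, so its index is $y$.
\end{proof}

A \emph{datum} on $\Delta$ is a pair $(E,x)$. Here $E=(E_S)$ is a family of isomorphism classes of non-zero $Q_S$-modules indexed by the facets, and $x\in K_0(I_\Delta)$ satisfies $\sigma_*x=[E]$. A module $P$ with support $\Delta$ has the datum $(\sigma(P),[P])$. Put
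\begin{equation}\label{gamma}
\Gamma(\Delta,E)=\Big(\bigoplus_SK_1(Q_S)\Big)\Big/\Big(\sigma_*K_1(I_\Delta)+\bigoplus_SH(E_S)\Big).
\end{equation}

\begin{theorem}\label{class}
Every non-zero $B$-module has a non-empty support $\Delta$ and a datum on $\Delta$, and both are invariant under isomorphism. Conversely, every datum $(E,x)$ on every non-empty complex $\Delta$ is realised by a module $P_0$. The relative index with respect to $P_0$ is a bijection from the set of isomorphism classes of modules with support $\Delta$ and datum $(E,x)$ onto $\Gamma(\Delta,E)$.
\end{theorem}

\begin{proof}
The first assertion was established in Section~2. To realise $(E,x)$, write $x=[R]-[R']$ with projections over $I$. After adding copies of $e$ to both, we may assume that $\sigma(R)\cong E\oplus\sigma(R')$.

Lift the embedding $\sigma(R')\to\sigma(R)$ to a contraction $a=RaR'$. Then $b=(R'-a^*a)^{1/2}$ lies over $J$. Choose a projection $f$ over $J$ with $\|b-fb\|<1$, and let $c$ be the column with entries $a$ and $fb$. The element $c^*c=R'-b(1-f)b$ is invertible in the corner of $R'$. Hence $u=c(c^*c)^{-1/2}$ embeds $R'$ in $R\oplus f$.

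The projection $P_1=(R\oplus f)-uu^*$ has symbol $E$, so it has support $\Delta$. Its class is $x+[f]$. Applying Lemma~\ref{lift}(ii) to $P_1$ and $y=[f]$, we obtain $P_0$ with datum $(E,x)$.

Now let $P$ have the same support and datum, and choose an isomorphism $v:\sigma(P_0)\to\sigma(P)$. As $[P]=[P_0]$ in $K_0(I)$, we have
\[
\ind v\in\ker\big(K_0(J)\to K_0(I)\big)=\partial K_1(I/J)\cong K_1(I/J)/\sigma_*K_1(I).
\]
Another choice of $v$ changes $\ind v$ by $\partial[g]$ for an automorphism $g$ of $\sigma(P_0)$. So we get an element of $\Gamma(\Delta,E)$ depending only on the isomorphism class of $P$. By Lemma~\ref{lift}(ii), every element is attained.

Suppose finally that $(P,v)$ and $(P',v')$ give the same element. Then $\ind v=\ind v'+\partial[g]$ for some automorphism $g$ of $\sigma(P_0)$. The isomorphism $v'gv^{-1}:\sigma(P)\to\sigma(P')$ has index zero, so $P\cong P'$ by Lemma~\ref{lift}(i).
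\end{proof}

For $x\in K_0(I_\Delta)$ and a facet $S$, let $\tau_S(x)$ be the trace of the $S$-component of $\sigma_*x$.

\begin{corollary}\label{generic}
Assume that $\kappa_S=\infty$ whenever $d_S\geq3$. Then the monoid of isomorphism classes of $B$-modules is
\[
\{0\}\sqcup\bigsqcup_{\Delta\neq\emptyset}\big\{x\in K_0(I_\Delta)\;\big|\;\tau_S(x)>0\text{ for all facets }S\text{ of }\Delta\big\}.
\]
Two elements are added by pushing them forward to $K_0(I_{\Delta\cup\Delta'})$.
\end{corollary}

\begin{proof}
If $\tau_S(x)>0$, then $\kappa_S\tau_S(x)$ is infinite or a positive integer. Under our assumption, it follows that $2\kappa_S\tau_S(x)\geq d_S$. By Lemma~\ref{tori}(ii), $x$ belongs to a unique datum, and the group \eqref{gamma} is trivial.
\end{proof}

The assumption holds for almost all $\theta$ in every dimension. It holds for all $\theta$ if $N=1$, or if $N=2$ and $G$ is a circle.

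\begin{example}
Take the projective plane, that is, $N=2$ and the diagonal circle, with any $\theta$. The full modules correspond bijectively to the classes in $K_0(B)\cong\Z^3$ of positive rank. Every other support is a graph. A vertex has $Q_S=\C$, and an edge $\{i,j\}$ has $Q_S=C(\T)$, generated by the image of $s_is_j^*$. This element has index $1$ at one end of the edge and $-1$ at the other. So the connecting map is the incidence map of the graph. Thus the modules with a given graph as support are parametrised by a positive integer for each edge, a positive integer for each isolated vertex, and an arbitrary integer for each component containing an edge.
\end{example}

We can now tell which $K_0$-classes come from modules.

\begin{theorem}\label{cone}
If $G$ is the diagonal circle, then a non-zero class $\sum_{k=0}^Nc_k(1-t)^k\in K_0(B)$ is the class of a module if and only if its first non-zero coefficient is positive. For every other $G$, a class $x$ is the class of a module if and only if $\rk x\geq0$.
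\end{theorem}

\begin{proof}
Modules have non-negative rank. If $r=\rk x\geq1$, then $(Q^r,x)$ is a datum by Theorem~\ref{kth}(iii), so $x$ is the class of a module.

Suppose that $G$ is not the diagonal circle. The module $p_jL_\chi$ has class $\chi(1-\chi_j)$. If $G$ is finite, then $\sum_\chi\chi(1-\chi_0)=0$. Otherwise $\chi_j=\chi_0^{-1}$ for some $j$, and $-\chi(1-\chi_0)=\chi\chi_0(1-\chi_j)$. In both cases the positive cone contains all $\pm\chi(1-\chi_0)$. These elements generate the group of classes of rank zero.

Now let $G$ be the diagonal circle, and let $c_k$ be the first non-zero coefficient. Assume that $c_k>0$. Choose $S$ with $|S|=N+1-k$, and let $\Delta$ consist of its non-empty subsets. Then $[e_S]=(1-t)^k$, and each $(1-t)^l$ with $k<l\leq N$ equals $[e_T]$ for some $T\in\Delta^-$. Lemma~\ref{lift}(ii), applied to $e_S^{\oplus c_k}$, lets us adjust these higher coefficients at will.

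For the converse, note that $\pi_\emptyset(\cT_\theta^G)$ preserves the finite-dimensional spaces $\mathcal H_m$ spanned by the $\delta_\mu$ with $\sum_j\mu_j=m$. The kernel of $\cT_\theta^G\to B$ acts by compact operators. So we have a homomorphism
\[
B\longrightarrow\prod_m\mathcal L(\mathcal H_m)\Big/\bigoplus_m\mathcal L(\mathcal H_m).
\]
Taking ranks gives an additive map from $K_0(B)$ to integer sequences modulo finitely supported ones, and classes of modules go to non-negative sequences. The class $(1-t)^l=[e_T]$ goes to $\binom{m+N-l}{N-l}$. This is a polynomial in $m$ of degree $N-l$ with positive leading coefficient. So if $c_k<0$, the sequence of our class is eventually negative.
\end{proof}

\section{Hopf--Galois aspects and cancellation}

Choose $q_j\in(0,1)$ for $j\in V$. Let $\cO$ be the universal $*$-algebra generated by elements $z_j$ that satisfy \eqref{rel} in place of the $s_j$, together with
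\[
z_j^*z_j-q_jz_jz_j^*=1-q_j,\qquad\prod_{j\in V}(1-z_jz_j^*)=0.
\]
For $N=1$ and $\theta=0$ this is the algebra $\cO(S^3_{pq})$ of \cite{cm,hms}. Giving $z_j$ the degree $\chi_j$, we get a grading $\cO=\bigoplus_\chi\cO_\chi$, that is, a coaction of $\C[\widehat G]$. Its algebra of coinvariants is $\cO_1$. As in \cite{hms}, weighted shifts define a degree-preserving $*$-homomorphism
\begin{equation}\label{pol}
\cO\longrightarrow A,\qquad z_j\longmapsto\sum_{k\geq0}\Big(\sqrt{1-q_j^{k+1}}-\sqrt{1-q_j^k}\Big)s_j^{k+1}s_j^{*k}.
\end{equation}
Following \cite{hms}, we call a Hopf--Galois extension relatively projective if it admits a strong connection, that is, a unital bicolinear lifting of the translation map.

\begin{lemma}\label{galois}
The extension $\cO_1\subseteq\cO$ is Hopf--Galois and relatively projective. Moreover, $\cO_{\chi^{-1}}\otimes_{\cO_1}B\cong L_\chi$.
\end{lemma}

\begin{proof}
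Put $Y_j=1-z_jz_j^*$. From $Y_jz_j=q_jz_jY_j$ we obtain
\[
z_j^{*m}z_j^m=\prod_{i=1}^m(1-q_j^iY_j),\qquad z_j^mz_j^{*m}=\prod_{i=0}^{m-1}(1-q_j^{-i}Y_j).
\]
Any $\chi$ is a power of $\chi_j$, so the ideal $\cO_{\chi^{-1}}\cO_\chi$ of $\cO_1$ contains a polynomial in $Y_j$ with constant term $1$. Hence every $Y_j$ is invertible modulo this ideal. Since $\prod_jY_j=0$, the ideal is all of $\cO_1$.

So the grading is strong, which is equivalent to the Hopf--Galois condition \cite{ulb}. Write $1=\sum_ia_ib_i$ with $a_i\in\cO_{\chi^{-1}}$ and $b_i\in\cO_\chi$. Then $\ell(\chi)=\sum_ia_i\otimes b_i$ for $\chi\neq1$, together with $\ell(1)=1\otimes1$, is a strong connection. Finally, the multiplication map $\cO_{\chi^{-1}}\otimes_{\cO_1}B\to L_\chi$ induced by \eqref{pol} has the inverse $y\mapsto\sum_ia_i\otimes b_iy$.
\end{proof}

Recall that the boundary torus $Q$ has dimension $d=N+1-\dim G$ and degree $\kappa$. Let $U$ be the stable unitary group. Putting the preceding results together, we reach our final statement.

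\begin{theorem}\label{main}
Let $N\geq1$, and let $\theta$ and $G$ be arbitrary as in Section~1.1.
\begin{itemize}
\item[(i)] The extension $\cO_1\subseteq\cO$ is a relatively projective Hopf--Galois extension. Its associated line bundles are pairwise stably non-isomorphic, even after extending scalars to $B$. It is non-cleft unless $G$ is trivial.
\item[(ii)] Let $x\in K_0(B)$ have rank $r\geq1$. If $2r\kappa\geq d$, there is exactly one isomorphism class of modules with $K_0$-class $x$. If $2r\kappa<d$, there are infinitely many.
\item[(iii)] If $\kappa=1$, these isomorphism classes are in bijection with the set $[\T^d,U/U(r)]$ of homotopy classes of maps. For $r=1$ they are parametrised by $\Z^{2^{d-1}-d}$.
\end{itemize}
\end{theorem}

\begin{proof}
The first two claims of (i) follow from Lemma~\ref{galois} and Theorem~\ref{kth}(ii). In a cleft extension every $\cO_\chi$ contains an invertible element, so it is a free $\cO_1$-module of rank one. This is impossible for $\chi\neq1$.

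A module of positive rank is full, and its support has the single facet $V$. By Theorem~\ref{class} and Theorem~\ref{kth}(iii), the isomorphism classes of modules with $K_0$-class $x$ are in bijection with
\begin{equation}\label{count}
\bigsqcup_{E}K_1(Q)/H(E),
\end{equation}
where $E$ runs over the isomorphism classes of $Q$-modules with $[E]=r[1]$. If $2r\kappa\geq d$, this is a single point by Lemma~\ref{tori}(ii). Otherwise, the term $E=Q^r$ is already infinite by Lemma~\ref{tori}(iii). This proves (ii).

For $\kappa=1$ we have $Q=C(X)$ with $X=\T^d$. Consider the homotopy fibration
\[
\mathrm{Map}(X,U/U(r))\longrightarrow\mathrm{Map}(X,BU(r))\longrightarrow\mathrm{Map}(X,BU).
\]
The components of the middle space that map to the trivial class are the stably trivial bundles $E$ of rank $r$. The fundamental group of the base is $K^1(X)$, and the fundamental group at $E$ maps onto its subgroup $H(E)$. So the exact homotopy sequence identifies $\pi_0$ of the fibre with \eqref{count}.

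If $r=1$, then $E$ is trivial and $H(E)=[X,U(1)]\cong\Z^d$. The determinant splits this subgroup off $K^1(X)\cong\Z^{2^{d-1}}$, which gives the last claim.
\end{proof}

\begin{corollary}
For $r\geq1$, all modules of rank $r$ over $C(S^{2N+1}_\theta)$ are free if and only if $2r\kappa\geq N+1$. Over the untwisted projective space of dimension $N$, cancellation holds in rank $r\geq1$ if and only if $2r\geq N$. In particular, its line bundles $L_\chi$ are determined by their $K_0$-classes if and only if $N\leq2$.
\end{corollary}

\begin{proof}
For trivial $G$ we have $d=N+1$ and $K_0(B)=\Z[1]$. For the diagonal circle and $\theta=0$ we have $d=N$ and $\kappa=1$.
\end{proof}

\begin{remark}
Over a classical space, a line bundle is determined by its $K$-class through the determinant. In contrast, the stably free modules of rank one over the untwisted quantum 5-sphere are parametrised by $\Z$. The parameter is the degree of a map from the torus $\T^3$ of classical points to $SU(2)$. The index of such a map cannot be matched by the index of any map to $U(1)$. For the fibration of \cite{hms} the boundary torus is a circle, so there this phenomenon does not occur.
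\end{remark}

\end{document}
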